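\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\RS}{\mathrel{\mathcal S}}
\newcommand{\so}{\mathcal{SO}}
\newcommand{\qv}{\mathit{qv}}
\newcommand{\qbv}{\mathit{qbv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\qc}{\mathtt c}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\ifth}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\dar}[1]{\stackrel{\hat{#1}}{\Longrightarrow}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\lift}[1]{\mathrel{{#1}^\dag}}
\newcommand{\obis}{\approx_o}
\newcommand{\rbc}{\approx_r}

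\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Short Proof of Soundness and Completeness\\ for Quantum Open Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng and Feng showed that open bisimilarity in the quantum process calculus qCCS coincides with reduction barbed congruence. We give a simpler, self-contained proof. Our tests report their progress by releasing qubits, instead of signalling on fresh channels. One argument then handles every visible action, and it shows that the condition on barbs is redundant. Soundness comes from a single bisimulation, which also accounts for measurements made by the context.
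\end{abstract}

\section{Introduction}

Quantum protocols combine concurrency with measurement and entanglement, and informal reasoning about them is unreliable. Process algebras such as QPAlg \cite{JL04}, CQP \cite{GN05} and qCCS \cite{FDY11} allow a protocol and its specification to be written in one language and compared by a bisimulation.

The choice of bisimulation needs a justification. Following \cite{MS92,HY95}, one compares it with \emph{reduction barbed congruence} $\rbc$, the largest relation that survives parallel composition, matches internal computations, and preserves elementary observations called barbs. A bisimilarity is \emph{sound} if it is contained in $\rbc$, and \emph{complete} if it contains $\rbc$. Deng and Feng \cite{DF12} introduced open bisimilarity $\obis$ for qCCS, and their main theorem is that it has both properties:
\[
\CC\obis\CD \quad\text{if and only if}\quad \CC\rbc\CD .
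\]
We prove this theorem for the whole language, including recursion.

The completeness proof of \cite{DF12} uses tests that signal on fresh channels. A barb is a probabilistic statement about the future of a process, so the progress of a test has to be inferred from the presence of some barbs and the absence of others. This is done separately for each kind of action. A further coinductive lemma then removes the signal that the test leaves behind.

We use a more direct observation. By definition, configurations related by $\rbc$ own the same qubits, and ownership can be read off the current term. Our test holds two spare qubits, and releases one with each of its two moves. A matching computation must therefore bring its test to exactly the same stage, on every branch. The finished test is $\nil$, so no signal has to be removed. Neither barbs nor fresh channels enter the argument.

For soundness, the main task is to show that $\obis$ is preserved by parallel composition. A context may measure its qubits, and a single outcome of a measurement is not a trace-preserving operation. The definition of $\obis$ only provides for trace-preserving ones. The argument in \cite[Proposition~5.10]{DF12} passes over this point. We settle it with a short factorisation lemma, after which the proof has two cases. We also make explicit the convention that a process cannot receive a qubit it already owns. Example~\ref{ex:fresh} shows that the theorem is false without it.

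Sections~\ref{sec:pre}--\ref{sec:qccs} set up super-operators, probabilistic transitions and qCCS. Section~\ref{sec:open} proves the theorem, and adds a brief proof of the modal characterisation of \cite{DF12}. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:con} discusses earlier work. No result of \cite{DF12} is assumed.

\section{Preliminaries on quantum mechanics}\label{sec:pre}

We use the standard formalism \cite{NC00}. Fix a countably infinite set of qubit names, and let $\CH_S$ be the state space of the qubits in a set $S$. For finite $S$ the global space is $\CH=\CH_S\otimes\CH_{\overline S}$, and the second factor is infinite-dimensional. A quantum state is a density operator on $\CH$. The partial trace over $\CH_S$ is written $\tr_S$.

A \emph{super-operator} is a map $\rho\mapsto\sum_kK_k\rho K_k^\dag$ whose Kraus operators satisfy $\sum_kK_k^\dag K_k\le I$. It is \emph{trace-preserving} if equality holds, and $\so(\CH_S)$ is the set of such maps on $\CH_S$. An \emph{operation} is a positive multiple of a super-operator. It \emph{avoids} a finite set $S$ if it acts on $\CH_{\overline S}$ only. In that case it commutes with $\tr_S$ and with every operation on $\CH_S$.

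\begin{lemma}\label{lem:factor}
Let $S\subseteq S'$ be finite, and let the operation $\CF$ avoid $S$. Then $\CF=\CF'\circ\CE$ for some $\CE\in\so(\CH_{\overline S})$ and some operation $\CF'$ that avoids $S'$.
\end{lemma}
\begin{proof}
After scaling, $\CF$ is a super-operator with Kraus operators $K_k$. The infinite-dimensional space $\CH_{\overline{S'}}$ has isometries $V,W$ into itself with $V^\dag W=0$. Let $\CE$ have the Kraus operators $VK_k$ and $W(I-\sum_kK_k^\dag K_k)^{1/2}$, and put $\CF'(\rho)=V^\dag\rho V$. Since $V^\dag V=W^\dag W=I$ and $V^\dag W=0$, the map $\CE$ is trace-preserving and $\CF'\circ\CE=\CF$.
\end{proof}

\section{A probabilistic model}\label{sec:plts}

A \emph{weighting} on a set of states is a function $\Delta$ to $[0,\infty)$ with finite support $\supp\Delta$. Its \emph{mass} is the sum of its values. Distributions are the weightings of mass one, and $\overline s$ is the point distribution at $s$. A probabilistic labelled transition system has transitions $s\ar\alpha\Delta$ from states to distributions, where $\alpha$ is a visible action or the silent action $\tau$.

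\begin{definition}[Lifting]
Let $\RR$ relate states to distributions. We write $\Delta\lift\RR\Theta$ if there are finite sums $\Delta=\sum_ip_i\,\overline{s_i}$ and $\Theta=\sum_ip_i\Theta_i$ with $p_i>0$ and $s_i\RR\Theta_i$. A relation between states is lifted by regarding its targets as point distributions.
\end{definition}

Lifting preserves mass, and on distributions it is the usual notion \cite{DGHM09,DF12}. For a relation between states, $\overline s\lift\RR\Theta$ says that $\Theta$ is a distribution and $s\RR t$ for every $t\in\supp\Theta$.

Let $s\ar{\hat\alpha}\Delta$ mean that $s\ar\alpha\Delta$, or that $\alpha=\tau$ and $\Delta=\overline s$. A \emph{step} $\Delta\ar{\hat\alpha}\Theta$ is an instance of the lifting of this relation. We write $\To$ for a finite sequence of $\hat\tau$-steps, and $\dar\alpha$ for the composite $\To\,\ar{\hat\alpha}\,\To$. Thus $\dar\tau$ is $\To$. We omit the bar on a point distribution when no confusion can arise.

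A relation on weightings is \emph{linear} if it is closed under finite sums and non-negative multiples. It is \emph{left-decomposable} if, whenever it relates a finite sum $\sum_i\Delta_i$ to $\Theta$, we can write $\Theta=\sum_i\Theta_i$ with each $\Delta_i$ related to $\Theta_i$.

\begin{lemma}\label{lem:lin}
Lifted relations, their composites, and the relations $\dar\alpha$ are linear and left-decomposable.
\end{lemma}
\begin{proof}
A lifted relation is clearly linear. If $\Delta\lift\RR\Theta$, collecting the terms with the same state gives $\Theta=\sum_{s\in\supp\Delta}\Delta(s)\Theta^s$ with $\overline s\lift\RR\Theta^s$. For $\Delta=\sum_i\Delta_i$, take $\Theta_i=\sum_s\Delta_i(s)\Theta^s$. Both properties pass to composites and to increasing unions, and $\To$ is the increasing union of the powers of $\ar{\hat\tau}$.
\end{proof}

\section{Quantum CCS}\label{sec:qccs}

The processes of qCCS \cite{FDY11,DF12} are generated by
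\[
\begin{array}{rcl}
P,Q&::=&\nil\mid\tau.P\mid c?x.P\mid c!e.P\mid\qc?q.P\mid\qc!q.P\mid\CE[\tilde q].P\mid M[\tilde q;x].P\\
&&\mid P+Q\mid P\|Q\mid P[f]\mid P\backslash L\mid\ifth BP\mid A(\tilde q;\tilde x).
\end{array}
\]
Here $c$ is a classical channel and $\qc$ a quantum channel. The expression $e$ is real-valued and $B$ is boolean; both involve classical data only. On the distinct qubits $\tilde q$, the map $\CE$ is a trace-preserving super-operator and $M=\sum_i\lambda_iE^i$ is a non-degenerate projective measurement. The function $f$ renames channels, respecting their kind, and $L$ is a set of channels. Inputs and measurements bind their variables, and terms are taken up to renaming of bound variables.

Let $\qv(P)$ be the finite set of qubits that occur free in $P$. We say that $P$ \emph{owns} them. All terms must be \emph{legal}: $q\notin\qv(P)$ in $\qc!q.P$, the two sides of a parallel composition own disjoint sets, and each constant $A(\tilde q;\tilde x)$ has a defining body whose free variables are among $\tilde q,\tilde x$.

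A \emph{configuration} $\CC=\pair{P,\rho}$ consists of a process without free classical variables and a quantum state. Put $\qv(\CC)=\qv(P)$ and $\ptr(\CC)=\tr_{\qv(P)}\rho$. For a positive operator $\rho$ of trace $t$, let $[P,\rho]$ be the weighting $t\cdot\overline{\pair{P,\rho/t}}$, or $0$ if $t=0$. For an operation $\CF$ and a process $R$, put
\[
\CF(\CC)=[P,\CF(\rho)],\qquad \CC\|R=\pair{P\|R,\rho}.
\]
These notations extend linearly to weightings, as do the analogous $\CC[f]$ and $\CC\backslash L$. When $\CF(\CC)$ has mass one, we regard it as a configuration.

The visible actions are $c?v$, $c!v$, $\qc?q$ and $\qc!q$. The complement $\alpha^*$ exchanges $?$ and $!$, and $\tau^*=\tau$. Let $\qbv(\qc?q)=\{q\}$, and let $\qbv(\alpha)=\emptyset$ for the other actions. Prefixes have the transitions
\[
\begin{array}{ll}
\pair{c?x.P,\rho}\ar{c?v}\pair{P[v/x],\rho},&
\pair{c!e.P,\rho}\ar{c!v}\pair{P,\rho}\quad\text{if $e$ has value $v$},\\
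\pair{\qc?q.P,\rho}\ar{\qc?r}\pair{P[r/q],\rho},&
\pair{\qc!q.P,\rho}\ar{\qc!q}\pair{P,\rho},\\
\pair{\tau.P,\rho}\ar\tau\pair{P,\rho},&
\pair{\CE[\tilde q].P,\rho}\ar\tau\pair{P,\CE_{\tilde q}(\rho)},\\
\multicolumn{2}{l}{\pair{M[\tilde q;x].P,\rho}\ar\tau\sum_i\,[P[\lambda_i/x],\,E^i_{\tilde q}\rho E^i_{\tilde q}].}
\end{array}
\]
The other rules are those of CCS.
\begin{itemize}
\item A transition $\pair{P,\rho}\ar\alpha\Delta$ is inherited by a sum with summand $P$, by $\ifth BP$ when $B$ is true, and by a constant whose instantiated body is $P$.
\item It also gives $\pair{P[f],\rho}\ar{f(\alpha)}\Delta[f]$, and $\pair{P\backslash L,\rho}\ar\alpha\Delta\backslash L$ if $\alpha$ uses no channel in $L$. Further, it gives $\pair{P\|Q,\rho}\ar\alpha\Delta\|Q$, and symmetrically.
\item If $\pair{P,\rho}\ar\alpha\pair{P',\rho}$ and $\pair{Q,\rho}\ar{\alpha^*}\pair{Q',\rho}$ with $\alpha$ visible, then $\pair{P\|Q,\rho}\ar\tau\pair{P'\|Q',\rho}$.
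\end{itemize}
Throughout, a received qubit is new to the receiver:
\begin{equation}\label{eq:fresh}
\CC\ar\alpha\Delta\quad\text{requires}\quad\qbv(\alpha)\cap\qv(\CC)=\emptyset .
\end{equation}
In \cite{DF12} this is a side condition of the rules for input and interleaving. Elsewhere we take it to be part of their convention that bound and free variables are distinct. Their completeness proof depends on it too, since it places a process owning the input qubit beside $\CC$.

\begin{lemma}\label{lem:form}
Every transition has the form $\pair{P,\rho}\ar\alpha\sum_i[P_i,\CG_i(\rho)]$, for finitely many super-operators $\CG_i$ on $\CH_{\qv(P)}$, and the same formula gives a transition for every state $\rho$. Each $P_i$ is legal, and $\qv(P_i)\subseteq\qv(P)\cup\qbv(\alpha)$. If $\alpha$ is visible, there is one summand and $\CG_1$ is the identity. If $\alpha=\qc!q$, then $q\in\qv(P)\setminus\qv(P_1)$.
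\end{lemma}
\begin{proof}
Use induction on the derivation. No side condition mentions $\rho$, and only the prefixes $\CE[\tilde q]$ and $M[\tilde q;x]$ change it. Legality is preserved because of \eqref{eq:fresh}, and because in a communication the sender gives up the qubit that the receiver gains.
\end{proof}

\begin{corollary}\label{cor:frame}
Let the operation $\CF$ avoid $\qv(\CC)\cup\qbv(\alpha)$.
\begin{enumerate}
\item[(i)] If $\CF(\CC)$ has mass one, each of its $\alpha$-transitions leads to $\CF(\Delta)$ for some transition $\CC\ar\alpha\Delta$.
\item[(ii)] If $\CC\dar\alpha\Theta$, then $\CF(\CC)\dar\alpha\CF(\Theta)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The operation $\CF$ commutes with the $\CG_i$. This gives (i), and (ii) for one transition. It also avoids the qubits owned at every later point of $\CC\dar\alpha\Theta$, so (ii) follows by linearity.
\end{proof}

\section{Open bisimulations}\label{sec:open}

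Two configurations \emph{agree} if they have the same $\qv$ and the same $\ptr$. The relations $\obis$ and $\rbc$ are defined as in \cite{DF12}. Both are symmetric, so we state their definitions for symmetric relations.

\begin{definition}
Let $\RR$ be a symmetric relation that relates only configurations that agree.
\begin{itemize}
\item It is a \emph{ground bisimulation} if $\CC\RR\CD$ and $\CC\ar\alpha\Delta$ imply $\CD\dar\alpha\Theta$ for some $\Theta$ with $\Delta\lift\RR\Theta$.
\item It is an \emph{open bisimulation} if $\CC\RR\CD$ and $\CE(\CC)\ar\alpha\Delta$, where $\CE\in\so(\CH_{\overline{\qv(\CC)}})$, imply $\CE(\CD)\dar\alpha\Theta$ for some $\Theta$ with $\Delta\lift\RR\Theta$.
\item It is \emph{closed under super-operators} if $\CC\RR\CD$ implies $\CE(\CC)\RR\CE(\CD)$ for all $\CE\in\so(\CH_{\overline{\qv(\CC)}})$.
\end{itemize}
Open bisimilarity $\obis$ is the largest open bisimulation.
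\end{definition}

\subsection{A proof technique}

The two facts in this subsection are from \cite{DF12}.

\begin{proposition}\label{prop:ground}
The relation $\obis$ is the largest ground bisimulation closed under super-operators.
\end{proposition}
\begin{proof}
Any such ground bisimulation is open. Conversely, consider the pairs $(\CE(\CC),\CE(\CD))$ with $\CC\obis\CD$ and $\CE\in\so(\CH_{\overline{\qv(\CC)}})$. They include $\obis$ and form a ground bisimulation closed under super-operators. Hence they form exactly $\obis$.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $\Delta\lift\obis\Theta$ and $\Delta\dar\alpha\Delta'$, then $\Theta\dar\alpha\Theta'$ for some $\Theta'$ with $\Delta'\lift\obis\Theta'$.
\end{lemma}
\begin{proof}
It suffices to treat one step, say $\Delta=\sum_ip_i\overline{\CC_i}$ and $\Delta'=\sum_ip_i\Delta_i$ with $\CC_i\ar{\hat\alpha}\Delta_i$. Decompose $\Theta=\sum_ip_i\Theta_i$ with $\overline{\CC_i}\lift\obis\Theta_i$. Every member of $\supp{\Theta_i}$ is bisimilar to $\CC_i$ and can match its move. Add up these matches.
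\end{proof}

\subsection{Parallel composition}

The relation in the next proof records everything the context has done to the quantum state, including the selection of measurement outcomes, in one operation $\CF$.

\begin{proposition}\label{prop:par}
If $\CC\obis\CD$ and $\qv(R)\cap\qv(\CC)=\emptyset$, then $\CC\|R\obis\CD\|R$.
\end{proposition}
\begin{proof}
If $\CC\obis\CD$ and $\CF$ avoids $\qv(\CC)$, then $\CF(\ptr(\CC))=\CF(\ptr(\CD))$. So $\CF(\CC)$ and $\CF(\CD)$ have the same mass, and they agree when this mass is one. Let $\RR$ consist of all pairs
\[
\bigl(\CF(\CC)\|R,\ \CF(\CD)\|R\bigr)
\]
with $\CC\obis\CD$, with $\CF$ avoiding $\qv(\CC)$ and giving mass one, and with $\qv(R)\cap\qv(\CC)=\emptyset$. This relation is symmetric, relates only configurations that agree, and is closed under super-operators. By rescaling $\CF$ on each pair of configurations, and dropping the pairs of mass zero, we get
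\begin{equation}\label{eq:lifted}
\Delta\lift\obis\Theta\quad\text{implies}\quad\CF(\Delta)\|R\ \lift\RR\ \CF(\Theta)\|R,
\end{equation}
provided the qubits owned in $\Delta$ are avoided by $\CF$ and not owned by $R$.

We show that $\RR$ is a ground bisimulation. Proposition~\ref{prop:ground}, with $\CF$ the identity, then gives the result. Let $\CF(\CC)\|R\ar\alpha\Gamma$.

\emph{Case 1: $R$ moves alone.} By Lemma~\ref{lem:form}, $\Gamma=\sum_i(\CG_i\circ\CF)(\CC)\|R_i$, where the $\CG_i$ act on $\qv(R)$. The same move takes $\CF(\CD)\|R$ to $\sum_i(\CG_i\circ\CF)(\CD)\|R_i$. The two results are related by \eqref{eq:lifted}.

\emph{Case 2: $\CF(\CC)$ performs an action $\beta$.} Either it moves alone, in which case $\alpha=\beta$ and we put $R'=R$, or it communicates, in which case $\alpha=\tau$ and $R$ becomes some $R'$. By Lemma~\ref{lem:factor}, $\CF=\CF'\circ\CE$ with $\CE\in\so(\CH_{\overline{\qv(\CC)}})$ and $\CF'$ avoiding $\qv(\CC)\cup\qbv(\beta)$. Since $\CE(\CC)\obis\CE(\CD)$, we may replace $\CC,\CD,\CF$ by $\CE(\CC),\CE(\CD),\CF'$. Corollary~\ref{cor:frame}(i) now gives $\Gamma=\CF(\Delta)\|R'$ for some $\CC\ar\beta\Delta$. Choose $\CD\dar\beta\Theta$ with $\Delta\lift\obis\Theta$. Then $\CF(\CD)\dar\beta\CF(\Theta)$ by Corollary~\ref{cor:frame}(ii). A visible move of $R$ is available in every quantum state and does not change it, so
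\[
\CF(\CD)\|R\dar\alpha\CF(\Theta)\|R'.
\]
Again \eqref{eq:lifted} relates the two results.
\end{proof}

\subsection{An extensional equivalence}

For a classical channel $c$, let $V_c(\Delta)$ be the weight that $\Delta$ gives to the configurations having a transition $c!v$ for some $v$. The \emph{barb} $\CC\Downarrow_c^{\ge p}$ holds if $\CC\To\Delta$ for some $\Delta$ with $V_c(\Delta)\ge p$.

\begin{definition}
A symmetric relation $\RR$ is
\begin{itemize}
\item \emph{barb-preserving} if related configurations have the same barbs;
\item \emph{reduction-closed} if $\CC\RR\CD$ and $\CC\To\Delta$ imply $\CD\To\Theta$ for some $\Theta$ with $\Delta\lift\RR\Theta$;
\item \emph{compositional} if it is closed under super-operators, and $\CC\RR\CD$ implies $\CC\|R\RR\CD\|R$ whenever both compositions are legal.
\end{itemize}
\emph{Reduction barbed congruence} $\rbc$ is the largest relation that has these three properties and relates only configurations that agree.
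\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
If $\CC\obis\CD$, then $\CC\rbc\CD$.
\end{theorem}
\begin{proof}
The relation $\obis$ is compositional by Propositions~\ref{prop:ground} and~\ref{prop:par}, and reduction-closed by Lemma~\ref{lem:transfer}. For barbs, let $\CC\To\sum_ip_i\overline{\CC_i}$ be matched by $\CD\To\sum_ip_i\overline{\CD_i}$, with $\CC_i\obis\CD_i$. If $\CC_i$ can output on $c$, the matching move of $\CD_i$ begins with $\CD_i\To\Theta_i$, where $V_c(\Theta_i)=1$. For the other indices put $\Theta_i=\overline{\CD_i}$. Then $\CD\To\sum_ip_i\Theta_i$, and $V_c(\sum_ip_i\Theta_i)\ge V_c(\sum_ip_i\overline{\CC_i})$.
\end{proof}

For the converse, call a process an \emph{observer} if it uses no measurement and no super-operator other than the identity $I$. Its moves neither depend on the quantum state nor change it, so they form an ordinary labelled transition system. The following lemma erases an observer from a computation.

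\begin{lemma}\label{lem:erase}
Suppose that the only path from an observer $T$ to $U$ is a single move $T\ar{\beta^*}U$. If $\Delta\|T\To\Theta\|U$, then $\Delta\dar\beta\Theta$.
\end{lemma}
\begin{proof}
Use induction on the number of steps. If there are none, then $\Delta=\Theta=0$, since $T\ne U$. Otherwise, on each branch of the first step the observer either stays idle or makes the given move, because no other move leads to $U$. So this step ends in $\Delta_1'\|T+\Delta_2'\|U$, where
\[
\Delta=\Delta_1+\Delta_2,\qquad\Delta_1\ar{\hat\tau}\Delta_1',\qquad\Delta_2\ar{\hat\beta}\Delta_2'.
\]
By Lemma~\ref{lem:lin}, $\Theta=\Theta_1+\Theta_2$, and the remaining steps take $\Delta_1'\|T$ to $\Theta_1\|U$ and $\Delta_2'\|U$ to $\Theta_2\|U$. Induction gives $\Delta_1'\dar\beta\Theta_1$. In the second computation the observer stays idle, since no cycle passes through $U$, so $\Delta_2'\To\Theta_2$. Thus $\Delta_i\dar\beta\Theta_i$ for $i=1,2$, and we add.
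\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\RS$ be symmetric, reduction-closed and compositional, and let it relate only configurations that agree. Then $\RS$ is contained in $\obis$. In particular, $\CC\rbc\CD$ implies $\CC\obis\CD$.
\end{theorem}
\begin{proof}
We prove that
\begin{equation}\label{eq:claim}
\CC\RS\CD\text{ and }\CC\ar\alpha\Delta\quad\text{imply}\quad\CD\dar\alpha\Theta\text{ for some $\Theta$ with }\Delta\|\nil\lift\RS\Theta\|\nil .
\end{equation}
This is enough. Let $\CC^k$ be $\CC$ with $k$ copies of ``$\|\nil$'' appended. Appending them preserves and reflects transitions, leaves $\qv$ and $\ptr$ unchanged, and commutes with super-operators. By \eqref{eq:claim}, the pairs $(\CC,\CD)$ with $\CC^k\RS\CD^k$ for some $k\ge0$ therefore form a ground bisimulation closed under super-operators, and Proposition~\ref{prop:ground} applies.

For $\alpha=\tau$, statement \eqref{eq:claim} follows from reduction closure and compositionality. Let $\alpha$ be visible, so that $\Delta=\overline{\CC'}$. Choose distinct qubits $a,b$ outside $\qv(\CC)\cup\qbv(\alpha)$, and use the observer
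\[
T=T_\alpha+\ifth{\mathtt{false}}{I[a].\nil}.
\]
Its moves are the $T\ar{\beta^*}U_\beta$ listed in the following table.
\[
\begin{array}{c|l|c|l}
\alpha&T_\alpha&\beta&U_\beta\\\hline
c?v&c!v.I[b].\nil&\alpha&I[b].\nil\\
\qc?q&\qc!q.I[b].\nil&\alpha&I[b].\nil\\
c!v&c?x.\ifth{x=v}{I[b].\nil}&c!w&\ifth{w=v}{I[b].\nil}\\
\qc!q&\qc?r.I[b,r].\nil&\qc!q'\ \ (q'\ne a,b)&I[b,q'].\nil
\end{array}
\]
The only possible move of $U_\beta$ is a $\tau$ to $\nil$, and $U_\alpha$ has this move. By \eqref{eq:fresh}, $\CC\|T$ and $\CD\|T$ are legal, so $\CC\|T\RS\CD\|T$. The observer never sends $a$ or $b$, so their ownership shows its stage: a configuration reached by $\tau$-moves owns both at $T$, only $b$ at $U_\beta$, and neither at $\nil$. Now match, one after the other, the two moves
\[
\CC\|T\ar\tau\CC'\|U_\alpha\ar\tau\CC'\|\nil .
\]

The first is matched by some $\CD\|T\To\Gamma$. Every member of $\supp\Gamma$ is related to $\CC'\|U_\alpha$. It therefore owns $b$ but not $a$, and has the form $\CD'\|U_\beta$.

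Fix such a member. Its match for the second move ends in configurations related to $\CC'\|\nil$, which do not own $b$. So this match has the form $\CD'\|U_\beta\To\Theta_{\CD'}\|\nil$, and Lemma~\ref{lem:erase} gives
\[
\CD'\To\Theta_{\CD'},\qquad\overline{\CC'}\|\nil\lift\RS\Theta_{\CD'}\|\nil .
\]
Moreover $\beta=\alpha$. For an input there is no other choice. For a classical output, $U_\beta$ has moved, so $w=v$. For a quantum output, the last display gives $\qv(\CC')\subseteq\qv(\CD')$, and $q'\notin\qv(\CD')$ by legality. But $q'\in\qv(\CD'\|U_\beta)=\qv(\CC')\cup\{b,q\}$, so $q'=q$.

Hence $\Gamma=\Theta_0\|U_\alpha$ for some $\Theta_0$. By Lemma~\ref{lem:erase} and linearity,
\[
\CD\dar\alpha\Theta_0\To\textstyle\sum_{\CD'}\Theta_0(\CD')\,\Theta_{\CD'},
\]
and the last distribution is the $\Theta$ required in \eqref{eq:claim}.
\end{proof}

\begin{corollary}
The relations $\obis$ and $\rbc$ coincide. Deleting barb preservation from the definition of $\rbc$ does not change it.
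\end{corollary}

\subsection{Modal characterisation}

The logical characterisation in \cite{DF12} is not needed above, but it now takes only a few lines by the usual method \cite{HM85}. Formulae are built with negation, arbitrary conjunction, and three further constructs:
\begin{itemize}
\item $\pair{P,\rho}\models E_{\tilde q}^{\ge p}$, for a projector $E$, if $\tilde q\cap\qv(P)=\emptyset$ and $\tr(E_{\tilde q}\rho)\ge p$;
\item $\CC\models\CE.\phi$ if $\CE\in\so(\CH_{\overline{\qv(\CC)}})$ and $\CE(\CC)\models\phi$;
\item $\CC\models\pair\alpha\bigoplus_ip_i\cdot\phi_i$ if $\CC\dar\alpha\sum_ip_i\Delta_i$ for distributions $\Delta_i$ supported on models of $\phi_i$.
\end{itemize}

\begin{theorem}
We have $\CC\obis\CD$ if and only if $\CC$ and $\CD$ satisfy the same formulae.
\end{theorem}
\begin{proof}
For ``only if'', use induction on formulae. Atoms depend only on $\qv$ and $\ptr$, and the boolean cases are immediate. The case $\CE.\phi$ follows from Proposition~\ref{prop:ground}, and the diamond from Lemma~\ref{lem:transfer} and left-decomposability.

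For ``if'', we apply Proposition~\ref{prop:ground} to logical equivalence. The atoms $I_q^{\ge1}$ determine $\qv$, and the formulae $\CE.\phi$ give closure under super-operators. For a projector $E$ on $\CH_{\overline{\qv(\CC)}}$, let $\CE$ measure $E$ and overwrite a qubit $q\notin\qv(\CC)$ with the outcome. Then $\CE.(|1\rangle\langle1|)_q^{\ge p}$ says that $\tr(E\,\ptr(\CC))\ge p$, and these statements determine $\ptr(\CC)$. Finally, let $\chi_{\CC'}$ be a conjunction containing, for each configuration inequivalent to $\CC'$, a formula false there and true at $\CC'$. If $\CC\ar\alpha\Delta$, then $\CC$ satisfies $\pair\alpha\bigoplus_{\CC'\in\supp\Delta}\Delta(\CC')\cdot\chi_{\CC'}$. An equivalent $\CD$ satisfies this formula too, which is exactly the required match.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The two moves of the observer]
Let $P=\qc!q.I[r].\nil$ and $Q=\qc!r.I[q].\nil$, and use the observer for $\qc!q$. After the communication both systems own $\{q,r,b\}$, so ownership does not yet reveal which qubit was sent. After the observer's second move, the system built from $P$ owns $\{r\}$. The system built from $Q$ can then own only $\{q\}$ or $\emptyset$, so the match fails.
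\end{example}

\begin{example}[No fresh channel]
Suppose that the classical channels are $c_0,c_1,\dots$, and let $f(c_i)=c_{i+1}$. The constant defined by $A:=c_0!0.\nil+\tau.(A[f])$ has a barb on every one of them, so no classical channel is fresh for it. Theorem~\ref{thm:complete} covers such processes, because spare qubits always exist.
\end{example}

\begin{example}[Condition \eqref{eq:fresh} is necessary]\label{ex:fresh}
Let $P=\qc?q.I[r].\nil$ and $Q=P+\qc?q.\nil$. The extra inputs of $Q$ are matched by an input of $P$ followed by $\tau$. So $\pair{P,\rho}\obis\pair{Q,\rho}$, and hence $\pair{P,\rho}\rbc\pair{Q,\rho}$.

Suppose that \eqref{eq:fresh} were imposed only in the rules for input and interleaving. The relation $\rbc$ would not change, since classical outputs and $\tau$-transitions are unaffected. But $Q$ could now perform $\qc?r$ through its second summand, and $P$ could not. Completeness would therefore fail. Soundness would survive, since this reading only makes $\obis$ finer.
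\end{example}

\section{Conclusion and related work}\label{sec:con}

Once the ownership of qubits is observable, reduction closure and compositionality already determine open bisimilarity. Our proof uses two features of the definitions in \cite{DF12}. Related configurations must own the same qubits, and super-operators may act on the whole infinite environment. We make no claim about variants that lack these features.

The closest work, and the only earlier proof of the theorem known to us, is that of Deng and Feng \cite{DF12}. We keep their ground-bisimulation technique, which goes back to Sangiorgi \cite{San96}, and their arguments for transfer and barb preservation. The idea of letting a test hold a received qubit for one move, and then comparing free variables, is also theirs. We use the release of qubits as the \emph{only} signal. This eliminates the analysis of barbs and the cancellation lemma \cite[Lemma~5.16]{DF12}. We also need neither the transitivity of $\obis$ nor the law for composing liftings. Lemmas~\ref{lem:factor} and~\ref{lem:erase} supply two steps that are left unproved there.

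Lifting and decomposition are taken from \cite{DGHM09}. The description of transitions by super-operators in Lemma~\ref{lem:form} is the idea behind the symbolic semantics of Feng, Deng and Ying \cite{FDY14}. Inert processes that own qubits appear as the discard processes of Ceragioli, Gadducci, Lomurno and Tedeschi \cite{CGLT24a}.

The same four authors characterise a contextual equivalence by a labelled bisimilarity in a linear calculus with schedulers \cite{CGLT24b,CGLT26}. In \cite{CGLT24b} they handle trace-non-increasing maps by completing the Kraus operators to a measurement that a context performs. Lemma~\ref{lem:factor} uses the same standard completion, and stores the outcome in the environment by means of two isometries. Their equivalences, like the distribution-based one of Feng and Ying \cite{FY15}, identify mixtures of states that $\obis$ separates, so their results concern different relations from the one studied here.

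\end{document}
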